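\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\bf Nonexistence for Mixed Boundary Value Problems of Semilinear Elliptic Systems and BSDEs with Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a semilinear elliptic system whose nonlinearity is smooth, grows quadratically in the gradient and satisfies the sign condition may have no weak solution, under mixed, Neumann or Dirichlet boundary conditions. This gives a negative answer to an existence question going back to Frehse. Examples with three equations exist in every dimension $d\ge3$ and for all nonzero data. For $d\ge4$ two equations suffice, the first derivatives of the nonlinearity obey the natural bounds, and nonexistence holds for an open set of data. The associated backward stochastic differential equations with infinite horizon have no bounded Markovian solution.
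\end{abstract}

\section{Introduction}

This paper is concerned with the solvability of the mixed boundary value problem for semilinear elliptic systems
\begin{equation}\label{eq}
\begin{cases}
Lu=H(x,u,\nabla u)-f(x)&\text{on }D,\\
\frac12\frac{\partial u}{\partial\nu}+\beta u=\Phi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $D\subset\R^d$ is a bounded Lipschitz domain with outward normal $\nu$, the unknown $u$ takes values in $\R^N$, and $L=\frac12\Delta-q$ acts on each component. The constant $q\ge0$ and the bounded measurable function $\beta\ge0$ are not both zero. The data are $f\in C^\infty(\overline D;\R^N)$ and $\Phi\in L^2(\partial D;\R^N)$. We also allow the Dirichlet condition $u=\Phi$, with $\Phi\in W^{1,2}(D;\R^N)$ and any $q\ge0$. On $H:D\times\R^N\times\R^{N\times d}\to\R^N$ we impose the following conditions:

\smallskip
\noindent\textbf{(H.1)} $H$ is of class $C^\infty$ and $|H(x,y,z)|\le C(1+|z|^2)$,

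\noindent\textbf{(H.2)} $y\cdot H(x,y,z)\ge0$.

\smallskip
For a single equation, Yang and Zhang \cite{YZ} solved problems of this kind by means of backward stochastic differential equations (BSDEs) with infinite horizon, following \cite{CZ} and \cite{Z}. Their operator may have singular lower order coefficients, but their nonlinearity is bounded, monotone in $y$ and Lipschitz in $z$. The natural limit of such a theory is quadratic growth in $z$. It is the largest growth for which the equation makes sense on $W^{1,2}$, and it is the growth met in stochastic games and in harmonic maps. The sign condition (H.2) supplies the a priori estimates. If $H$ is replaced by $H/(1+|H|/k)$ and the data are bounded, the problem has solutions that are bounded in $W^{1,2}\cap L^\infty$ uniformly in $k$. The question is whether (\ref{eq}) itself has a solution.

The classical answers concern the Dirichlet problem. For $N=1$ a solution exists, by Boccardo, Murat and Puel \cite{BMP} and Bensoussan, Boccardo and Murat \cite{BBM}; the counterpart for BSDEs is due to Kobylanski \cite{Ko}. For $d=2$ and any $N$ a solution exists, by Frehse \cite{F1}; see also Wiegner \cite{W}. For $d\ge3$ and $N\ge2$, weak solutions can be discontinuous (Struwe \cite{S}), and existence has been obtained only under further hypotheses. These are smallness conditions \cite{HW}, restrictions on the direction and size of $H$ relative to $u$ \cite{La}, or a triangular or similar structure in $z$ \cite{BF,BB}. For systems of BSDEs see \cite{XZ,FHT}, and \cite{HSW} for Markovian systems with infinite horizon. Whether quadratic growth and the sign condition alone imply existence is a question that goes back to Frehse's work \cite{F1,F2}. As far as we know it has remained open. The unsolvable BSDE of Frei and dos Reis \cite{FR} does not bear on it, since there the only candidate solution is infinite, a behaviour that (H.2) excludes.

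We show that the answer is negative. It remains negative under each of the following strengthenings, where $0<\vartheta<\pi/2$:

\smallskip
\noindent\textbf{(H.3)} $y\cdot H(x,y,z)\ge|y|\,|H(x,y,z)|\cos\vartheta$,

\noindent\textbf{(H.4)} $(y-y')\cdot(H(x,y,z)-H(x,y',z))\ge0$ and $H(x,0,z)=0$,

\noindent\textbf{(H.5)} $|\partial_zH|\le C(1+|z|)$, $\ |\partial_yH|\le C(1+|z|^2)$, $\ |\partial_xH|\le C(1+|z|^3)$.

\smallskip
\noindent Each of (H.3) and (H.4) implies (H.2). Condition (H.4) is the vector form of the monotonicity used in \cite{YZ}, and (H.5) consists of natural structure conditions in the sense of \cite{LU}. Our main result, Theorem \ref{main}, states that for every domain, every boundary condition as above and all nonzero data, there is an $H$ satisfying (H.1) for which (\ref{eq}) has no weak solution, in each of the following cases:
\begin{itemize}
\item $d\ge3$, $N\ge3$, and (H.3) holds with an arbitrarily small prescribed angle;
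\item $d\ge3$, $N\ge5$, and (H.4) holds;
\item $d\ge4$, $N\ge2$, and both (H.3) and (H.5) hold. In this case there is also no solution for any nearby data.
\end{itemize}
Together with the existence results above, this settles the question for every pair $(d,N)$ with $d\ge2$, except $(3,2)$. We do not settle that pair. For $d=3$ we also obtain neither (H.5) nor stability in the data.

The examples rest on the fact that $r^{2-d}$ well separated balls of radius $r$ have capacity of order one. This is the geometry of the ``strange term'' of Cioranescu and Murat \cite{CM}. A term quadratic in the gradient can sustain a source of total mass one on such a cloud however small $r$ is, because the cloud creates the gradient that it needs. We let the solution select $r$ through a scalar parameter, with no cloud at the limiting value $r=0$. The total mass then jumps although $H$ is smooth, and a feedback through the far field turns the jump into a contradiction. The loss of a fixed point along a noncompact path is in the spirit of Kakutani's example \cite{Ka}.

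The paper is arranged as follows. In Section 2 we recall the linear theory and introduce a reduced problem with nonnegative sources. In Section 3 we construct an unsolvable reduced problem with three equations, and in Section 4 a monotone one. In Section 5 we give a different construction, with two equations, for $d\ge4$. In Section 6 we prove the main theorem and deduce its consequence for BSDEs.

\section{Linear PDEs and the Reduced Problem}

From now on $d\ge3$. Set $V=W^{1,2}(D)$ and
\[
\Q(u,g)=\frac12\int_D\nabla u\cdot\nabla g\,dx+q\int_Dug\,dx+\int_{\partial D}\beta ug\,d\sigma .
\]
In the Dirichlet case, set $V=W_0^{1,2}(D)$ and omit all boundary integrals. The form $\Q$ is coercive on $V$.

\begin{definition}
A function $u\in W^{1,2}(D;\R^N)$, with $u-\Phi\in V^N$ in the Dirichlet case, is a weak solution of (\ref{eq}) if for every $i$ and every $g\in V\cap L^\infty$,
\[
\Q(u_i,g)+\int_DH_i(x,u,\nabla u)g\,dx=\int_Df_ig\,dx+\int_{\partial D}\Phi_ig\,d\sigma .
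\]
\end{definition}

By bounded approximation, it is equivalent to take $g\in C^\infty(\overline D)$, or $g\in C_c^\infty(D)$ in the Dirichlet case. Solutions are not required to be bounded.

Let $G(x,x')$ be the Green function of $\Q$. It is positive and symmetric, and it differs from the fundamental solution of $-L$ by a smooth function on $D\times D$. If $\mu\in L^1$ has compact support in $D$ and $v\in V$ satisfies
\begin{equation}\label{lin}
\Q(v,g)=\int_D\mu g\,dx\qquad\text{for all }g\in V\cap L^\infty,
\end{equation}
then $v=G\mu:=\int G(\cdot,x')\mu(x')dx'$ a.e., and $\nabla v$ is obtained by differentiating under the integral.

Let $\Gamma(x)=c_d|x|^{2-d}$ be the fundamental solution of $-\frac12\Delta$. Near any point of $D$, the ratio $G(x,x')/\Gamma(x-x')$ is close to $1$ and $|\nabla_xG-\nabla\Gamma|\le C\Gamma$. Translations and dilations preserve our class of problems and the conditions (H.1)--(H.5). After magnifying a sufficiently small neighbourhood of any given point, we may therefore assume that $B_*:=\{|x|\le7d\}\subset D$ and
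\begin{equation}\label{green}
\tfrac12\Gamma(x-x')\le G(x,x')\le2\Gamma(x-x'),\qquad
|\nabla_xG(x,x')-\nabla\Gamma(x-x')|\le\varepsilon_*\Gamma(x-x')
\end{equation}
on $B_*\times B_*$. Here $\varepsilon_*\le1$ is a small constant depending only on $d$. In particular,
\begin{equation}\label{grad}
|\nabla_xG(x,x')|\le C\,G(x,x')/|x-x'|\qquad\text{on }B_*\times B_* .
\end{equation}
This normalization is in force in Sections 2--5.

\begin{definition}
A smooth function $h:\R^d\times\R^N\times\R^{N\times d}\to[0,\infty)^N$ is admissible with level $M>0$ if $|h|\le C(1+|z|^2)$, $h=0$ for $x\notin B_*$, and $h_i=0$ for $y_i\ge M+1$. Let $\xi\in C^1(B_*;\R^N)$ with $|\xi|\le1$. A solution of the reduced problem $(h,\xi)$ is a function $w=\xi+v$ on $B_*$, where $v\in V^N$ and each $v_i$ satisfies (\ref{lin}) with source $\mu_i=h_i(\cdot,w,\nabla w)$.
\end{definition}

Thus a solution satisfies $w=\xi+G\mu$ with $\mu_i\ge0$ and $\mu_i\in L^1$. We always use the version of $w$ given by this formula.

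\begin{lemma}\label{max}
Every solution of the reduced problem satisfies $0\le G\mu_i\le M+2$ on $D$.
\end{lemma}

\begin{proof}
Put $g=\min\{(G\mu_i-M-2)^+,1\}$. Then $\mu_ig=0$ a.e., so $\Q(g,g)\le\Q(G\mu_i,g)=0$ and $g=0$ a.e. Since $G\mu_i$ is lower semicontinuous, the bound holds everywhere.
\end{proof}

Fix a smooth nondecreasing function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,\frac12]$ and $\theta=1$ on $[1,\infty)$. Once $M$ has been chosen, put $\kappa(s)=\theta(M+1-s)$. Fix also $\eta\in C_c^\infty(\{|x|<1\})$ with $\eta\ge0$ and $\int\eta=1$, and put $\eta_r=r^{-d}\eta(\cdot/r)$. We write $e_1,\dots,e_d$ for the standard basis and $z_i\in\R^d$ for the rows of $z$.

\section{Systems of Three Equations}

Consider the balls $B=\{|x|\le d\}$ and $B'=\{|x-3de_d|\le1\}$. Set $\DD=\partial_d$ on $B$ and $\DD=-\partial_d$ on $B'$. By (\ref{green}) with $\varepsilon_*$ small, there are $0<c_0<C_0$ such that $G\ge c_0$ on $B\times B$ and
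\begin{equation}\label{far}
c_0\le G(x,x')\le C_0,\qquad c_0\le\DD_xG(x,x')\le C_0
\end{equation}
whenever one of $x,x'$ lies in $B$ and the other in $B'$. Fix smooth functions $f_0,f_1\ge0$ of integral one, supported in the interiors of $B'$ and $B$ respectively. Put $\phi_j=Gf_j$.

We first construct a continuous family of clouds. Let $U$ be uniformly distributed on $[0,1]^{d-1}\times\{0\}$, and let $U_k$ be the centre of the dyadic cube of side $2^{-k}$ containing $U$. For $k\le t\le k+1$ put $U_t=U_k+\theta(t-k)(U_{k+1}-U_k)$. For $t\ge2$ define
\[
r_t=2^{-t(d-1)/(d-2)},\qquad
\psi_{1,t}(x)=E\,\eta_{r_t}(x-U_t-2r_te_d),\qquad
\psi_{2,t}(x)=E\,\eta_{r_t}(x-U_t+2r_te_d).
\]
The functions $\psi_{i,t}$ are smooth in $(t,x)$, have integral one, and are supported in the interior of $B$.

\begin{lemma}\label{cloud}
There are $c_1,C_1>0$, depending only on $d$, such that for $t\ge2$ and $\{i,j\}=\{1,2\}$:

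(i) $\psi_{i,t}\le C_1r_t^{-2}$ and $G\psi_{i,t}\le C_1$ on $B_*$;

(ii) if $0\le\mu\le K\psi_{j,t}$ and $\int(\psi_{j,t}-\mu)^+\le2^{-d}r_t^{d-2}$, then $|\nabla G\mu|\ge c_1/r_t-C_1K$ on $\supp\psi_{i,t}$.
\end{lemma}

\begin{proof}
Let $k\le t\le k+1$ and $r=r_t$, so that $r^{d-2}=2^{-t(d-1)}$.

$1^\circ$. The point $U_t$ lies in the same cube of side $2^{-k}$ as $U$, and each such cube has probability at most $2^{d-1}r^{d-2}$. Hence
\[
P(|U_t-x|\le R)\le C(r^{d-2}+R^{d-1})\qquad\text{for all }x\text{ and }R>0.
\]
Taking $R=r$ gives the bound on $\psi_{i,t}$. Since $\Gamma*\eta_r(x)\le C(r+|x|)^{2-d}$, the potential is at most $C\sum_RR^{2-d}(r^{d-2}+R^{d-1})$, summed over dyadic $R$ between $r$ and a constant. This sum is bounded.

$2^\circ$. Every atom of $U_t$ has probability at least $2^{1-d}r^{d-2}$. If $x\in\supp\psi_{i,t}$, the ball of radius $6r$ about $x$ contains the whole contribution of some atom to $\psi_{j,t}$. So $\mu$ has mass at least $2^{-d}r^{d-2}$ in this ball. As $x'$ ranges over $\supp\psi_{j,t}$, the number $x_d-x_d'$ keeps one sign and has modulus at least $2r$. There is thus no cancellation in $\partial_d\Gamma*\mu(x)$, and $|\partial_d\Gamma*\mu(x)|\ge c_1/r$. By (\ref{green}) and (i), replacing $\Gamma$ by $G$ changes the gradient by at most $CK$. Enlarging $C_1$ gives (ii).
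\end{proof}

Set
\[
A=2C_0^2/c_0^2,\qquad M=(1+A)C_1+6\max_{B_*}(\phi_0+\phi_1),\qquad \delta_t=c_02^{-d}r_t^{d-2},
\]
and choose $t_0\ge2$ with $c_1/r_{t_0}\ge2(1+A)C_1$. For $t\ge t_0$ and $p\in\R^d$ put
\[
P_t(p)=\theta\big(4r_t^2|p|^2/c_1^2+\theta(t_0+1-t)\big).
\]
Then $P_t(p)=1$ if $t=t_0$ or $|p|\ge c_1/(2r_t)$. On the other hand,
\begin{equation}\label{off}
P_t(p)=0\qquad\text{if }t\ge t_0+1\text{ and }|p|\le c_1/(3r_t).
\end{equation}
For $\omega\in\R$ define
\[
k_1(t,x,z,\omega)=\psi_{1,t}(x)P_t(z_2)\big[1+A\,\theta(1-\omega/\delta_t)\big],\qquad
k_2(t,x,z)=\psi_{2,t}(x)P_t(z_1),
\]
and set $k_1=k_2=0$ for $t=\infty$. By Lemma \ref{cloud}(i) and (\ref{off}), $k_1+k_2\le C(1+|z|^2)$ uniformly in $t$.

The next lemma shows that the mass of a self-sustained cloud cannot take intermediate values.

\begin{lemma}\label{gap}
Let $t\in[t_0,\infty)$ be a constant, and let $w_i=G\mu_i$, $i=1,2$, where
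\[
\mu_1=\kappa(w_1)k_1(t,\cdot,\nabla w,\omega),\qquad\mu_2=\kappa(w_2)k_2(t,\cdot,\nabla w)
\]
for some function $\omega$ on $B$. Put $\delta=\int(\psi_{2,t}-\mu_2)\ge0$. Assume that $\omega\ge c_0\delta$ on $B$, and that $\omega=0$ if $\delta=0$. Then either $\int\mu_1\le1$ or $\int\mu_1=1+A$. The second alternative holds if $t=t_0$.
\end{lemma}

\begin{proof}
We have $\mu_1\le(1+A)\psi_{1,t}$ and $\mu_2\le\psi_{2,t}$. Hence $w_i\le M$ and $\kappa(w_i)=1$ on $B$.

If $c_0\delta\ge\delta_t$, the bracket in $k_1$ equals $1$, and $\int\mu_1\le1$.

If $c_0\delta<\delta_t$, Lemma \ref{cloud}(ii) gives $|\nabla w_2|\ge c_1/(2r_t)$ on $\supp\psi_{1,t}$, so $\mu_1\ge\psi_{1,t}$. The same lemma then gives $|\nabla w_1|\ge c_1/(2r_t)$ on $\supp\psi_{2,t}$, so $\mu_2=\psi_{2,t}$. Thus $\delta=0$, $\omega=0$ and $\mu_1=(1+A)\psi_{1,t}$.

If $t=t_0$, then $P_t\equiv1$, so $\delta=0$ and the second case occurs.
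\end{proof}

The parameter $t$ will be read from the solution, and we must force it to be constant in $x$. Fix a smooth nondecreasing $\Lambda:\R\to[1,4]$ such that
\[
\Lambda(s)>s\ \text{ for }s<2,\qquad\Lambda(s)=s\ \text{ for }2\le s\le3,\qquad\Lambda(s)<s\ \text{ for }s>3 .
\]
Fix $\tau:\R\to[t_0,\infty]$, finite and smooth on $(-\infty,3)$, with $\tau=t_0$ on $(-\infty,2]$, $\tau(3-)=\infty$, and $\tau=\infty$ on $[3,\infty)$.

\begin{lemma}\label{kernel}
Let $F_0=\supp f_0$. For $x\in F_0$ let $\pi(x,\cdot)$ be a probability measure with a positive density with respect to $f_0\,dx$. Let $\lambda$ and $\varphi$ be continuous on $F_0$, and suppose that $\varphi$ does not take both signs. Put $\Xi=\Lambda(\lambda)+\varphi$ and assume that
\[
\lambda(x)=\int\Xi\,d\pi(x,\cdot),\qquad x\in F_0 .
\]
Then $\Xi$ is constant if $\varphi\equiv0$. Otherwise $\Xi\ge3$ on $F_0$ if $\varphi\ge0$, and $\Xi\le2$ on $F_0$ if $\varphi\le0$.
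\end{lemma}

\begin{proof}
Let $\lambda$ attain its minimum $\lambda_*$ at $x_*$. Then $\lambda_*\ge\Lambda(\lambda_*)+\int\varphi\,d\pi(x_*,\cdot)$. If $\varphi\ge0$ and $\varphi\not\equiv0$, this gives $\lambda_*>\Lambda(\lambda_*)$. Hence $\lambda_*>3$ and $\Xi\ge3$. The case $\varphi\le0$, $\varphi\not\equiv0$ is symmetric, using the maximum.

If $\varphi\equiv0$, the same inequalities give $2\le\lambda\le3$, so $\Xi=\lambda$. Then the minimum of $\lambda$ equals its average under $\pi(x_*,\cdot)$, and $\lambda$ is constant.
\end{proof}

Finally, fix a smooth $g_0:\R\to[-\frac12,\frac12]$ which is negative on $(-\infty,2C_0)$, zero on $[2C_0,2C_0^2/c_0]$ and positive on $(2C_0^2/c_0,\infty)$. If $m\ge0$ and a function $s$ on $B'$ satisfies $c_0m\le s\le C_0m$, then
\begin{equation}\label{sign}
g_0(s)\text{ does not take both signs};\qquad g_0(s)<0\text{ if }m\le1;\qquad g_0(s)>0\text{ if }m=1+A .
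\end{equation}
For the first assertion, note that if $s<2C_0$ at one point, then $m<2C_0/c_0$, so $s<2C_0^2/c_0$ everywhere. The other two are immediate.

\begin{theorem}\label{three}
For $d\ge3$ and $N=3$ there is an admissible $h$ such that the reduced problem $(h,0)$ has no solution.
\end{theorem}

\begin{proof}
$1^\circ$. For $x\in B_*$ put $\lambda=y_3/\phi_0(x)$ and $t=\tau(\lambda)$, and define
\begin{align*}
h_1&=\kappa(y_1)\,k_1\big(t,x,z,G\psi_{2,t}(x)-y_2\big),\\
h_2&=\kappa(y_2)\,k_2(t,x,z),\\
h_3&=\kappa(y_3)\,f_0(x)\big[\Lambda(\lambda)+g_0(y_1)\big].
\end{align*}
Smoothness is in question only where $\lambda=3$. By (\ref{off}), for $z$ in a bounded set, $h_1$ and $h_2$ vanish as soon as $t$ is large. So they vanish near every such point, and $h$ is admissible with level $M$.

$2^\circ$. Suppose that $w=G\mu$ is a solution, and put $m=\int\mu_1$. Since $\mu_3\le5f_0$, the function $w_3$ is continuous, $w_3\le M$, and $\kappa(w_3)=1$. Since $\mu_1$ is supported in $B$, the function $w_1$ is continuous on $B'$, and $c_0m\le w_1\le C_0m$ there. With $\lambda=w_3/\phi_0$ and $\Xi=\Lambda(\lambda)+g_0(w_1)$, the third equation reads
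\[
\lambda(x)=\int\Xi(x')\,\frac{G(x,x')f_0(x')}{\phi_0(x)}\,dx',\qquad x\in B_* .
\]
By (\ref{sign}), Lemma \ref{kernel} applies with $\varphi=g_0(w_1)$. Every value of $\lambda$ is an average of $\Xi$, so $\lambda$ is constant, or everywhere at least $3$, or everywhere at most $2$. In each case $t=\tau(\lambda)$ is a constant in $[t_0,\infty]$. Moreover,
\begin{equation}\label{imp1}
m\le1\ \Longrightarrow\ t=t_0,\qquad\qquad m=1+A\ \Longrightarrow\ t=\infty .
\end{equation}

$3^\circ$. If $t=\infty$, then $m=0$. If $t<\infty$, Lemma \ref{gap} applies with $\omega=G(\psi_{2,t}-\mu_2)$, because $G\ge c_0$ on $B\times B$. Hence $m\le1$ or $m=1+A$, and
\begin{equation}\label{imp2}
t=t_0\ \Longrightarrow\ m=1+A,\qquad\qquad t=\infty\ \Longrightarrow\ m=0 .
\end{equation}
Either alternative for $m$ contradicts (\ref{imp1}) and (\ref{imp2}).
\end{proof}

\section{Systems with Monotone Coefficients}

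We keep the notation of Section 3. With two more components, every quantity that was read from $w$ can be read from $\nabla w$.

\begin{theorem}\label{mono}
For $d\ge3$ and $N=5$ there is an admissible $h$ of the form $h_i=\kappa(y_i)\tilde h_i(x,z)$ such that the reduced problem $(h,0)$ has no solution.
\end{theorem}

\begin{proof}
$1^\circ$. Let $\iota:\R\to[0,6]$ be smooth, with $\iota(s)=s$ on $[\frac12,5]$. Put
\[
\lambda=\frac{z_3\cdot e_d}{\partial_d\phi_0(x)}\quad(x\in B),\qquad
\lambda'=\frac{z_4\cdot e_d}{\partial_d\phi_1(x)}\quad(x\in B'),\qquad t=\tau(\lambda).
\]
The denominators do not vanish, by (\ref{far}). Let $W_t=G\big(f_0(1+C_0^{-1}\DD G\psi_{2,t})\big)$, and define
\begin{align*}
\tilde h_1&=k_1\big(t,x,z,\tfrac{C_0}{c_0}(\partial_dW_t(x)-z_5\cdot e_d)\big),&
\tilde h_2&=k_2(t,x,z),\\
\tilde h_3&=f_0(x)\big[\Lambda(\lambda')+g_0(-z_1\cdot e_d)\big],&
\tilde h_4&=f_1(x)\,\iota(\lambda),\\
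\tilde h_5&=f_0(x)\,\iota(1-z_2\cdot e_d/C_0).
\end{align*}
As in Theorem \ref{three}, $h$ is admissible.

$2^\circ$. Suppose that $w=G\mu$ is a solution, and put $m=\int\mu_1$. By the choice of $M$, $\kappa(w_i)=1$ for $i=3,4,5$. By (\ref{far}), $c_0m\le\DD w_1\le C_0m$ on $B'$. Set $\Xi=\Lambda(\lambda')+g_0(\DD w_1)$, a continuous function on $B'$ with values in $[\frac12,5]$. For $x\in B$,
\[
\lambda(x)=\int\Xi(x')\frac{\DD_xG(x,x')f_0(x')}{\DD\phi_0(x)}\,dx' .
\]
This is an average of $\Xi$, so $\mu_4=f_1\lambda$. Therefore, for $x\in B'$,
\[
\lambda'(x)=\int\lambda(x')\frac{\DD_xG(x,x')f_1(x')}{\DD\phi_1(x)}\,dx' .
\]
The composition of these two kernels has a positive density with respect to $f_0\,dx$, so Lemma \ref{kernel} applies to $\lambda'$. As before, $t$ is constant on $B$ and (\ref{imp1}) holds.

$3^\circ$. If $t<\infty$, then $\int\mu_2\le1$, so $0\le\DD w_2\le C_0$ on $B'$ and $\mu_5=f_0(1+\DD w_2/C_0)$. The last argument of $k_1$ is then
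\[
\omega=c_0^{-1}\,\DD G\big(f_0\,\DD G(\psi_{2,t}-\mu_2)\big).
\]
By (\ref{far}), it satisfies the hypotheses of Lemma \ref{gap}. Thus $m\le1$ or $m=1+A$, and (\ref{imp2}) holds. This gives the same contradiction.
\end{proof}

\section{Systems of Two Equations}

In this section $d\ge4$ and $N=2$. In these dimensions a thin string of sources has bounded potential, and we use such strings to carry a signal to small scales. Constants $K$, $\alpha$, $\epsilon$, $M$ and $n_0$ will be fixed in this order. The symbol $o(1)$ denotes a quantity that tends to $0$ as $n_0\to\infty$, uniformly over all the objects defined below.

A \emph{site} $S$ is a closed ball with centre $x_S$ and radius $\epsilon\rho_S$, where $\epsilon\le1/10$. It has a \emph{scale} $\rho_S$, an \emph{amplitude} $A_S\le1$ and a \emph{colour} in $\{1,2\}$. Its \emph{source} is
\[
\psi_S=A_S\,\rho_S^{d-2}\,\eta_{\epsilon\rho_S}(\cdot-x_S).
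\]
A \emph{chain} is a sequence of sites with alternating colours. If $S$ has a predecessor $S^-$ in its chain, $\mathbf e_S$ is the unit vector pointing from $x_S$ to $x_{S^-}$. We use the following chains.

\smallskip
\noindent\emph{The trunk.} For $n\ge n_0$, the $n$th site has centre $n^{-1}e_1+\frac12(-1)^nn^{-2}e_3$, scale $n^{-2}$ and amplitude $1$.

\smallskip
\noindent\emph{The branch of index $k\ge0$.} Put
\[
m=m_k=n_0^{k+2},\qquad\rho=m^{-2},\qquad J=\lceil m^{1/d}\rceil,\qquad\ell=\rho^{(d-3)/(d-2)}.
\]
Define a curve $\gamma$, parametrized by arc length, in two parts.
\begin{itemize}
\item The \emph{feeder} starts at $m^{-1}e_1+K\rho e_2$ and runs in the direction $e_1$ for a length $3J\rho$. It turns to the direction $e_2$ along a quarter circle of radius $J^2\rho$, and then runs straight until $x_2=5d+1$.
\item The \emph{body} keeps $x_1$ fixed. It traverses, back and forth, all the segments $\{5d+1\le x_2\le5d+2\}$ with $(x_3,\dots,x_d)\in\ell\mathbb Z^{d-2}\cap[0,1]^{d-2}$. The segments are ordered along a nearest neighbour path through this grid starting at $0$, and consecutive ones are joined by half circles of diameter $\ell$.
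\end{itemize}
Let $\mathbf n$ be the unit normal field along $\gamma$ obtained from $e_3$ by parallel transport, so that $|\mathbf n'|\le|\gamma''|$. The $j$th site of the branch, $j\ge0$, has scale $\rho$, and its centre and amplitude are
\[
\gamma(j\rho)+\tfrac12(-1)^j\rho\,\mathbf n(j\rho),\qquad A_j=\big(1+(J-j)^+\big)^{-\alpha},
\]
where $0<\alpha\le\frac12$. The site $j=0$ has colour $1$ and is called the \emph{gate}. Note that
\begin{equation}\label{amp}
A_{j'}\le(1+|j'-j|)^\alpha A_j,\qquad A_j\ge(J+1)^{-1/2},\qquad 2^kA_0=o(1).
\end{equation}

For large $n_0$ we have $J^2\rho=o(\ell)$ and $J^2\rho=o(1/m)$. Hence $|\gamma''|\le1/(J^2\rho)$, and points of $\gamma$ whose parameters differ by at least $J\rho$ are at distance at least $J\rho/2$. The branch lies in a slab $x_1=(1+o(1))/m$. For $K\ge4$ all sites are disjoint. All bodies lie in the ball $B_1$ of radius $d$ about $(5d+1)e_2$.

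Each body has at least $c\rho^{2-d}$ sites of colour $2$ and amplitude $1$. So there is $a\in(0,1]$, depending only on $d$, such that for every branch
\begin{equation}\label{mass}
\sum G\psi_S(0)\ge2a,\qquad\text{the sum being over its sites of colour }2 .
\end{equation}
Let $v_i=\sum G\psi_S$, summed over the trunk sites of colour $i$. This function is smooth away from the origin.

\begin{lemma}\label{pot}
There is $C_2$, independent of large $n_0$, that bounds on $B_*$ the potential $\sum G\psi_S$ of the trunk, that of each branch, and that of the union of all feeders. At distance at least $\delta\ge\rho$ from a feeder of scale $\rho$, any source dominated by that of the feeder has potential at most $C(\rho/\delta)^{d-3}$ and gradient at most $C\rho^{d-3}\delta^{2-d}$, with $C$ depending only on $d$.
\end{lemma}

\begin{proof}
We have $G\psi_S(x)\le C_\epsilon\big(\rho_S/(\rho_S+|x-x_S|)\big)^{d-2}$.

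For the trunk, let $p$ be a point of $\{0\}\cup\{e_1/n:n\ge n_0\}$ nearest to $x$. Then $|x-e_1/n|\ge\frac12|p-e_1/n|$. If $p=e_1/l$ and $n\ne l$, then
\[
\frac{n^{-2}}{|p-e_1/n|}=\frac{l}{n|n-l|}\le\frac1n+\frac1{|n-l|}.
\]
If $p=0$, this ratio is $1/n$. Since $d-2\ge2$, the sum over $n$ is bounded.

A ball of radius $R\ge\rho$ meets at most $CR/\rho$ sites of a feeder, and at most $C(R/\rho)(1+R/\ell)^{d-2}$ sites of a body. Their masses are at most $CR\rho^{d-3}$ and $C(R\rho^{d-3}+R^{d-1})$ respectively. Summing over dyadic $R$ gives the bound for a branch and the two estimates for a feeder.

Finally, given $x$, for all $k$ with at most one exception the $k$th feeder is at distance at least $1/(2m_k)$ from $x$. It then contributes at most $C/m_k$, which is summable.
\end{proof}

Set $M=5C_2+2$ and $b=(d-2)c_d2^{(1-d)/2}$. For a site $S$ put $J_S=\lceil\rho_S^{-1/(2d)}\rceil$; on a branch this equals $J$. A site is called \emph{near} $S$ if its distance from $S$ is at most $J_S\rho_S/4$, and \emph{far} otherwise.

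\begin{lemma}\label{local}
One can choose $K$, $\alpha$, $\epsilon$ and a constant $c_2\in(0,b/2]$ such that the following holds for large $n_0$. Let $x\in S$ and $\rho=\rho_S$. All sums below run over sites $S'$ near $S$ whose colour is opposite to that of $S$.

(i) If $S$ has a predecessor, then $\rho\,\mathbf e_S\cdot\nabla G\psi_{S^-}(x)\ge0.95\,bA_{S^-}$, and
\[
\rho\sum_{S'\ne S^-\text{ in the chain of }S}\ \int|\mathbf e_S\cdot\nabla_xG(x,x')|\,\psi_{S'}(x')\,dx'\le0.25\,bA_{S^-}.
\]

(ii) The sites of other chains satisfy $\rho\sum\int|\nabla_xG(x,x')|\psi_{S'}(x')dx'\le0.04\,b$. Two different branches have no sites near each other.

(iii) If $S$ is the $j$th site of a branch and $j\le J$, then the trunk sites satisfy $\rho\,|\sum\partial_2G\psi_{S'}(x)|\ge3c_2$, and the sites of the branch satisfy $\rho\sum\int|\partial_{x_2}G(x,x')|\psi_{S'}(x')dx'\le c_2$.

(iv) If $\mu\ge0$ is carried by the far sites and $G\mu(x)\le M+2$, then $\rho|\nabla G\mu(x)|=o(1)A_S$.
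\end{lemma}

\begin{proof}
We treat the assertions in the order in which they fix the constants.

$1^\circ$. The branches lie in well separated slabs. So in (ii), one of the two chains is the trunk and the other is a feeder with $m=(1+o(1))/x_1$. The sites involved have scale $(1+o(1))\rho$ and lie at distance at least $K\rho/2$ from $x$. At most $CR/\rho$ of them meet the ball of radius $R$ about $x$. The expression in (ii) is therefore at most $CK^{2-d}$, with $C$ independent of $\epsilon$. This fixes $K$.

$2^\circ$. In (i) and (iii) we may replace $G$ by $\Gamma$. Indeed, by (\ref{green}), Lemma \ref{pot} and (\ref{amp}), the resulting errors are at most $CC_2\rho=o(1)A_S$.

For (i), the near sites of the chain differ from $S$ in index by an amount $l$ with $|l|\le J_S$, and their distance from $S$ is comparable to $|l|\rho$. Dilate by $1/\rho$ about $x_S$. For each fixed odd $l$, the corresponding centre is then within $o(1)$ of the point $(l,-1)$ of a plane, in suitable orthonormal coordinates. In these coordinates $\mathbf e_S=(-1,-1)/\sqrt2+o(1)$. A unit point mass at $(l,-1)$ contributes to $\mathbf e_S\cdot\nabla\Gamma$ the amount
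\[
b\,\frac{1-l}2\Big(\frac2{l^2+1}\Big)^{d/2}.
\]
This equals $b$ for the predecessor ($l=-1$) and $0$ for the successor ($l=1$). The moduli of the remaining terms add up to at most
\[
b\sum_{l=3,5,\dots}\frac{4l}{(l^2+1)^2}\le b\,(0.12+0.03+0.04)=0.19\,b .
\]
By (\ref{amp}), the amplitudes relative to $A_{S^-}$ insert factors at most $(2+|l|)^\alpha$. Fix $\alpha$ so small that the weighted sum is at most $0.2\,b$. The actual terms are dominated by $C|l|^{3/2-d}$, which is summable. So (i) follows by dominated convergence, for small $\epsilon$ and large $n_0$.

$3^\circ$. In (iii), all points $x'$ of the near trunk sites satisfy $x_2-x_2'\ge(K-1)\rho$, so their contributions have one sign. One of these sites is within distance $(K+3)\rho$ of $x$. This gives the first bound, with $c_2$ depending only on $K$ and $d$. The near sites of the branch have index at most $2J$, so they lie along its first straight piece and $|x_2-x_2'|\le2\epsilon\rho$. Their contribution is at most $C\epsilon$. This fixes $\epsilon$, and hence $C_2$ and $M$.

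$4^\circ$. By (\ref{grad}), the expression in (iv) is at most $C(M+2)/J_S$, while $A_S\ge(J_S+1)^{-1/2}$.
\end{proof}

\begin{theorem}\label{two}
For $d\ge4$ and $N=2$ there is an admissible $h$, satisfying the bounds in (H.5), such that the reduced problem $(h,\xi)$ has no solution whenever $|\xi|+|\nabla\xi|\le a/2$ on $B_*$.
\end{theorem}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[\frac34,\frac94]$ and supported in $(\frac12,3)$. For a site $S$ let $i'$ denote the opposite colour, and put $\Pi_S=\theta(\rho_S^2|z|^2/c_2^2)$. Define
\[
\Theta_S=\begin{cases}
1&\text{for the first site of the trunk},\\
\Pi_S&\text{for the other sites of the trunk},\\
\Pi_S\,\chi\big(2^k(a-y_2+v_2(x))\big)&\text{for the gate of branch }k,\\[1mm]
\Pi_S\,\theta\Big(\dfrac{\rho_S\,\mathbf e_S\cdot(z_{i'}-\nabla v_{i'}(x))}{0.6\,bA_{S^-}}\Big)&\text{for the other sites of the branches},
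\end{cases}
\]
and let $h_i=\kappa(y_i)\sum\psi_S(x)\Theta_S$, summed over the sites of colour $i$.

$1^\circ$. \emph{Admissibility.} Except for the first site of the trunk, the term of $S$ vanishes unless $|z|\ge c_2/(2\rho_S)$. Only finitely many scales, and hence finitely many sites, contribute on a bounded set of $z$. So $h$ is smooth.

With $\rho=\rho_S$ we have $\psi_S\le CA_S\rho^{-2}$, $|\nabla\psi_S|\le CA_S\rho^{-3}$ and $A_S\le2A_{S^-}$. At a gate, $2^kA_0\le1$. Within distance $\rho$ of a branch site, $v_i$ is a bounded solution of $Lv_i=0$, so $|\nabla v_i|\le C\rho^{-1}$ and $|\nabla^2v_i|\le C\rho^{-2}$ on the site. It follows that on $S$,
\[
|h|+|\partial_yh|\le C\rho^{-2},\qquad|\partial_zh|\le C\rho^{-1},\qquad|\partial_xh|\le C\rho^{-3}.
\]
Since $\rho^{-1}\le C(1+|z|)$ wherever these quantities are nonzero, $h$ is admissible and satisfies (H.5).

Now suppose that $w=\xi+G\mu$ is a solution. On a site $S$ of colour $i$ we have $0\le\mu_i\le\psi_S$. Call $S$ \emph{full} if $\mu_i=\psi_S$ a.e.\ on $S$, and \emph{empty} if $\mu_i=0$ a.e.\ on $S$. By Lemma \ref{max} and Lemma \ref{local}(iv), the far sites and $\xi$ together contribute $o(1)A_S$ to $\rho_S\nabla w$ on $S$.

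$2^\circ$. \emph{The trunk is full.} Let $\mu^b$ be the part of $\mu_i$ on the bodies. Lemma \ref{max} at the centre of $B_1$ gives $\frac12c_dd^{2-d}\int\mu^b\le M+2$. The unit ball is at distance $4d$ from $B_1$. So on the unit ball
\begin{equation}\label{body}
G\mu^b\le4^{3-d}(M+2)\le(M+2)/4,\qquad|\nabla G\mu^b|\le C(M+2).
\end{equation}
On the trunk we therefore have $w_i\le1+2C_2+(M+2)/4\le M$, and $\kappa(w_i)=1$. In particular, the first site is full. If $S^-$ is full, Lemma \ref{local}(i),(ii) gives
\[
\rho_S|\nabla w_{i'}|\ge(0.95-0.25-0.04-o(1))\,b\ge c_2\quad\text{on }S,
\]
so $S$ is full. By induction, $w_i-v_i=\xi_i+G\mu_i'$, where $\mu_i'$ is the part of $\mu_i$ on the branches.

$3^\circ$. \emph{All gates read almost the same number.} Put $\Sigma=\xi_2+G\mu_2'$. We claim that for $x$ in the gate of branch $k$,
\begin{equation}\label{gate}
2^k|\Sigma(x)-\Sigma(0)|\le\tfrac14 .
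\end{equation}
Here $|x|\le2/m_k$. We estimate the contributions to $|\Sigma(x)-\Sigma(0)|$ separately, using Lemma \ref{pot}.
\begin{itemize}
\item By (\ref{body}), $\xi_2$ and the bodies contribute at most $C/m_k$.
\item A feeder of index $k'<k$ is at distance at least $1/(2m_{k'})$ from the segment $[0,x]$. Its gradient there is at most $Cm_{k'}^{4-d}\le C$. These feeders contribute at most $Ck/m_k$ in total.
\item A feeder of index $k'\ge k$ has potential at most $C/m_{k'}$ at $0$, and also at $x$ if $k'>k$. These terms add up to at most $C/m_k$.
\item The $j$th site of the $k$th feeder, $j\ge1$, is at distance at least $cj\rho$ from $x$. By (\ref{amp}), the sites of colour $2$ of this feeder have potential at most $CA_0\sum_{j\ge1}(1+j)^{\alpha}j^{2-d}\le CA_0$ at $x$.
\end{itemize}
The constants do not depend on $k$ or $n_0$. Since $m_k=n_0^{k+2}$ and $2^kA_0=o(1)$, (\ref{gate}) holds for large $n_0$.

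Set $s=a-\Sigma(0)$, and note that $s<2$. By (\ref{gate}), the $k$th gate is empty unless $2^ks\in(\frac14,\frac{13}4)$. Its factor $\chi$ equals $1$ if $2^ks\in[1,2]$.

$4^\circ$. \emph{A branch with an empty gate is empty.} Let $S$ be a branch site with a predecessor, and put
\[
R_S=\rho_S\,\mathbf e_S\cdot\nabla(w_{i'}-v_{i'}).
\]
By $2^\circ$, the trunk does not contribute to $R_S$. Lemma \ref{local} therefore gives, on $S$,
\begin{equation}\label{read}
R_S\le0.26\,bA_{S^-}\ \text{ if }S^-\text{ is empty},\qquad R_S\ge0.69\,bA_{S^-}\ \text{ if }S^-\text{ is full}.
\end{equation}
In the first case $\Theta_S=0$, and the claim follows by induction. By $3^\circ$, at most four branches are not empty. Hence $w_i\le1+5C_2\le M$ and $\kappa(w_i)=1$ on $B_*$.

$5^\circ$. \emph{If $2^ks\in[1,2]$, the $k$th branch is full.} For a site of index $j\le J$, Lemma \ref{local}(iii) and the fullness of the trunk give $\rho|\partial_2w_{i'}|\ge2c_2-o(1)$, so $\Pi_S=1$. In particular, the gate is full. Suppose that $S^-$ is full. By (\ref{read}), the second factor of $\Theta_S$ equals $1$. If $j>J$, then $A_{S^-}=1$, and $\Pi_S=1$ by the estimate used in $2^\circ$. Thus $S$ is full in either case, and the claim follows by induction.

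$6^\circ$. \emph{Conclusion.} If $s\le0$, all branches are empty. Then $\Sigma(0)=\xi_2(0)\le a/2$, so $s>0$. If $s>0$, then $2^ks\in[1,2]$ for some $k\ge0$, and that branch is full. By (\ref{mass}), $\Sigma(0)\ge2a-a/2$, so $s<0$. Both cases are impossible.
\end{proof}

\section{Semilinear Elliptic Systems and BSDEs with Infinite Horizon}

We now return to (\ref{eq}). If the data vanish, then $u=0$ is a solution, because (H.1) and (H.2) imply $H(x,0,z)=0$. The following theorem, our main result, covers all other data.

\begin{theorem}\label{main}
Consider (\ref{eq}) on a bounded Lipschitz domain, with the mixed or the Dirichlet boundary condition. Assume that $f$ and the boundary values $\Phi$ are not both zero, and let $0<\vartheta<\pi/2$.

(i) If $d\ge3$ and $N\ge3$, there is $H$ satisfying (H.1) and (H.3) such that (\ref{eq}) has no weak solution.

(ii) If $d\ge3$ and $N\ge5$, there is $H$ satisfying (H.1) and (H.4) such that (\ref{eq}) has no weak solution.

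(iii) If $d\ge4$ and $N\ge2$, there is $H$ satisfying (H.1), (H.3) and (H.5) such that (\ref{eq}) has no weak solution for any data in a neighbourhood of $(f,\Phi)$. The neighbourhood is taken in $L^p(D)\times L^2(\partial D)$ for any fixed $p>d$, or in $L^p(D)\times W^{1,2}(D)$ in the Dirichlet case.
\end{theorem}

\begin{proof}
Let $u_0$ be the solution of the linear problem with $H=0$. It is smooth in $D$, and $u_0(x_0)\ne0$ for some $x_0\in D$. We apply the normalization of Section 2 at $x_0$. Let $h$ be given by Theorem \ref{three}, \ref{mono} or \ref{two}, according to the case, and add zero components to reach $N$ equations.

For an invertible matrix $T$, a number $\varepsilon>0$ and a smooth function $\zeta:\R^N\to[0,1]$ equal to $1$ on $[-1,M+3]^N$, define
\[
H(x,y,z)=\varepsilon\,\zeta(\hat y)\,Th(x,\hat y,\hat z),\qquad
\hat y=\varepsilon^{-1}T^{-1}(u_0(x)-y),\quad\hat z=\varepsilon^{-1}T^{-1}(\nabla u_0(x)-z).
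\]
Since $h$ vanishes for $x\notin B_*$, condition (H.1) holds.

$1^\circ$. Suppose that $u$ is a weak solution for data whose linear solution is $u_0'$. Then $u_0'-u\in V^N$ satisfies (\ref{lin}), componentwise, with source $H(\cdot,u,\nabla u)$. Put
\[
w=\varepsilon^{-1}T^{-1}(u_0-u),\qquad\xi=\varepsilon^{-1}T^{-1}(u_0-u_0').
\]
In cases (i) and (ii), $\xi=0$. In case (iii), the energy estimate and interior $W^{2,p}$ estimates give $|\xi|+|\nabla\xi|\le a/2$ on $B_*$ for all data close to $(f,\Phi)$. The function $w$ solves the reduced problem $(\zeta h,\xi)$, and $\zeta h$ is admissible. By Lemma \ref{max}, $-1\le w_i\le M+3$, so $\zeta(w)=1$. Thus $w$ solves the reduced problem $(h,\xi)$, which is impossible. It remains to choose $T$, $\varepsilon$ and $\zeta$.

$2^\circ$. In cases (i) and (iii), let $\mathcal C$ be the closed convex cone of vectors making an angle at most $\vartheta/2$ with $u_0(x_0)$. Take the neighbourhood of $x_0$ in the normalization so small that $u_0(B_*)$ lies in the interior of $\mathcal C$. Choose $T$ with columns in $\mathcal C$, and $\zeta$ with compact support. Since $h_i\ge0$, the function $H$ takes values in $\mathcal C$. Where $H\ne0$ we have $|y-u_0(x)|\le C\varepsilon$, so $y\in\mathcal C$ if $\varepsilon$ is small. This proves (H.3). In case (iii), (H.5) follows from Theorem \ref{two} and the chain rule.

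$3^\circ$. In case (ii), take $\zeta\equiv1$, and take $T$ orthogonal such that $T^{-1}u_0(x_0)$ has positive coordinates. Take the neighbourhood of $x_0$ so small that the same is true on $B_*$. Then choose $\varepsilon$ so small that these coordinates exceed $\varepsilon(M+1)$ on $B_*$. This gives $H(x,0,z)=0$. Since $\kappa$ is nonincreasing,
\[
(y-y')\cdot\big(H(x,y,z)-H(x,y',z)\big)
=-\varepsilon^2\sum_i(\hat y_i-\hat y_i')\big(\kappa(\hat y_i)-\kappa(\hat y_i')\big)\tilde h_i(x,\hat z)\ge0 .
\]
This proves (H.4).
\end{proof}

If $u_0(x_0)$ has positive coordinates and $\vartheta$ is small, then $\mathcal C$ lies in the positive orthant. The examples in (i) and (iii) then satisfy $y_iH_i\ge0$ for each $i$ separately.

Finally we turn to the BSDEs. Let $D$ be smooth, $q>0$ and $y_0\in\R^N\setminus\{0\}$. Let $X$ be reflecting Brownian motion in $D$, started from the uniform distribution, with martingale part $W$ and semigroup $(\mathsf P_t)$. Let $H$ be any of the functions given by Theorem \ref{main} for $\beta=0$, $\Phi=0$ and $f=qy_0$, and set
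\[
F(x,y,z)=q(y_0-y)-H(x,y,z).
\]
Then $y\cdot F\le qy_0\cdot y-q|y|^2$. In case (ii), $F$ is strictly monotone:
\[
(y-y')\cdot\big(F(x,y,z)-F(x,y',z)\big)\le-q|y-y'|^2 .
\]

\begin{theorem}
The BSDE with infinite horizon
\begin{equation}\label{bsde}
Y_s=Y_t+\int_s^tF(X_r,Y_r,Z_r)\,dr-\int_s^tZ_r\,dW_r,\qquad0\le s\le t<\infty,
\end{equation}
has no solution with $Y$ bounded that is Markovian, in the sense that $Y_t=u(X_t)$ and $Z_t=v(X_t)$ for Borel functions $u$ and $v$.
\end{theorem}

\begin{proof}
Suppose that there is such a solution. Apply It\^o's formula to $|Y|^2$ and localize. Since $Y$ is bounded and $Y\cdot F$ is bounded above, we obtain $E\int_0^1|Z_r|^2dr<\infty$. The process $X$ is stationary, so $u\in L^\infty$, $v\in L^2$ and $\varphi:=F(\cdot,u,v)\in L^1$.

Conditioning (\ref{bsde}) on $X_0$ gives $u-\mathsf P_tu=\int_0^t\mathsf P_r\varphi\,dr$. Hence, for every bounded $g$,
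\[
\lim_{t\downarrow0}\frac1t\int_D(u_i-\mathsf P_tu_i)g\,dx=\int_D\varphi_ig\,dx .
\]
Taking $g=u_i$ shows that $u_i$ belongs to the domain $W^{1,2}(D)$ of the Dirichlet form \cite[Lemma 1.3.4]{FOT}. It follows that $\frac12\int\nabla u_i\cdot\nabla g=\int\varphi_ig$ for all bounded $g\in W^{1,2}(D)$.

By Fukushima's decomposition \cite[Theorem 5.2.2]{FOT}, $u(X_t)-u(X_0)$ is the sum of $\int_0^t\nabla u(X_r)dW_r$ and a process of zero energy, which has zero quadratic variation along equidistant partitions. Comparing with (\ref{bsde}), we see that the martingale $\int(v-\nabla u)(X_r)dW_r$ has zero quadratic variation. So $v=\nabla u$ a.e. Thus $u$ is a weak solution of (\ref{eq}), contrary to Theorem \ref{main}.
\end{proof}

This theorem makes no assertion about solutions of (\ref{bsde}) that are not Markovian.

\end{document}
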